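\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{CONJ}[THM]{Conjecture}
\newtheorem{QUE}[THM]{Question}
\theoremstyle{remark}
\newtheorem*{REM}{Remark}
\theoremstyle{definition}
\newtheorem{DEFN}[THM]{Definition}
\numberwithin{equation}{section}

\title{Highly connected digraphs without long induced paths are highly linked}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thomassen showed that no amount of strong connectivity forces a digraph to be $2$-linked, and positive results have since been obtained one class of digraphs at a time. We give a general criterion which ignores the directions of the edges: a highly connected digraph is highly linked if its underlying graph keeps a small diameter after the deletion of a few vertices. In particular, every strongly $O(t^3k\log(2kt))$-connected digraph whose underlying graph has no induced $t$-vertex path is $k$-linked. This covers split digraphs, semicomplete multipartite digraphs and digraphs of bounded independence number. For semicomplete multipartite digraphs, where only the case $k\le2$ was known, we prove that strong connectivity $90k$ suffices, which is optimal up to the constant.

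We also prove that every strongly $O(m\log^8n)$-connected $n$-vertex digraph contains a subdivision of every digraph with $m$ edges and no isolated vertices. Earlier bounds were polynomial in $n$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When does high connectivity allow prescribed pairs of vertices to be joined by disjoint paths? A digraph is \emph{$k$-linked} if it has at least $2k$ vertices and, for all distinct vertices $x_1,\dots,x_k,y_1,\dots,y_k$, it contains vertex-disjoint paths $P_1,\dots,P_k$ such that $P_i$ goes from $x_i$ to $y_i$. Menger's theorem provides disjoint paths from $\{x_1,\dots,x_k\}$ to $\{y_1,\dots,y_k\}$, but says nothing about which $x_i$ is joined to which $y_j$. For undirected graphs this is no serious obstacle, since connectivity linear in $k$ suffices~\cite{BT}. Thomassen~\cite{T80} conjectured in 1980 that sufficiently high strong connectivity makes a digraph $k$-linked, and later refuted his conjecture.

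\begin{THM}[Thomassen~\cite{T91}]\label{thm:old}
For every $K$ there is a strongly $K$-connected digraph that is not $2$-linked.
\end{THM}

This leaves the problem of identifying the classes of digraphs in which the conjecture is true (see~\cite{ZBY}). The main results so far are the following.

\begin{itemize}
\item[(1)] (Thomassen~\cite{T84}) The conjecture holds for tournaments. K\"uhn, Lapinskas, Osthus and Patel~\cite{KLOP} obtained the bound $O(k\log k)$, and Pokrovskiy~\cite{P} the linear bound $452k$. See Zhou and Yan~\cite{ZY} for recent sharp results.
\item[(2)] (Bang-Jensen~\cite{BJ}) It holds for locally semicomplete digraphs and for quasi-transitive digraphs.
\item[(3)] (Zhou, Bang-Jensen and Yan~\cite{ZBY}) It holds for further generalisations of semicomplete digraphs, including extended semicomplete digraphs.
\item[(4)] (Chen, Bang-Jensen, Yan and Zhou~\cite{CBYZ}) It holds when $k=2$ for split digraphs and for semicomplete multipartite digraphs.
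\end{itemize}

To our knowledge, no bound has appeared for the two classes in (4) when $k\ge3$. We prove the conjecture for both classes and every $k$, as a special case of a general theorem. Let $UG(D)$ denote the underlying undirected graph of a digraph $D$. All logarithms have base $2$.

\begin{THM}\label{thm:main}
There is a constant $C$ such that the following holds for all integers $k,\ell\ge1$ and $K\ge C\ell^3k\log(2k\ell)$. Let $D$ be a strongly $2K$-connected digraph such that $UG(D)-X$ has diameter less than $\ell$ for every set $X$ of at most $K$ vertices. Then $D$ is $k$-linked.
\end{THM}

The diameter is measured in the undirected graph. Directed distances in $D$ may be arbitrarily large, as they are in some highly connected tournaments.

\begin{COR}\label{cor:classes}
There is a constant $C'$ such that a digraph $D$ is $k$-linked in each of the following cases.
\begin{itemize}
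\item[(1)] $UG(D)$ has no induced path on $t$ vertices, and $D$ is strongly $C't^3k\log(2kt)$-connected.
\item[(2)] $UG(D)$ has independence number at most $\alpha$, and $D$ is strongly $C'\alpha^3k\log(2k\alpha)$-connected.
\item[(3)] $UG(D)$ has minimum degree at least $\varepsilon|V(D)|$ for some $\varepsilon>0$, and $D$ is strongly $C'\varepsilon^{-3}k\log(2k/\varepsilon)$-connected.
\end{itemize}
\end{COR}

\begin{REM}~
\begin{enumerate}
\item Part (1) applies to split digraphs with $t=5$. With $t=4$ it applies to every digraph whose underlying graph is a cograph, and so to semicomplete multipartite digraphs.
\item By Theorem~\ref{thm:old}, the bounds must depend on $\ell$, $t$, $\alpha$ and $\varepsilon$. The dependence on $k$ is optimal up to the logarithm, since the complete digraph on $2k-1$ vertices is strongly $(2k-2)$-connected and is not $k$-linked.
\end{enumerate}
\end{REM}

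For semicomplete multipartite digraphs we remove the logarithm. This extends Pokrovskiy's linear bound from tournaments to this class.

\begin{THM}\label{thm:multi}
For every integer $k\ge1$, every strongly $90k$-connected semicomplete multipartite digraph is $k$-linked.
\end{THM}

The method also gives information about arbitrary digraphs. Aboulker, Cohen, Havet, Lochet, Moura and Thomass\'e~\cite{ACHLMT} asked whether, for each digraph $H$, sufficiently high strong connectivity forces a subdivision of $H$. Neither large minimum out-degree~\cite{T85} nor high arc-connectivity~\cite{GSS} does so. For a host digraph on $n$ vertices, the bounds known to us are polynomial in $n$. K\"uhn, Osthus and Young~\cite{KOY} showed that minimum out-degree of order $n^{3/4}$ suffices for fixed $H$, and a greedy choice of shortest paths shows that strong connectivity of order $\sqrt n$ suffices. We do not settle this question, but we bring the dependence on $n$ down to a power of $\log n$.

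\begin{THM}\label{thm:subdiv}
There is a constant $C''$ such that for all integers $m\ge1$ and $n\ge2$, every strongly $C''m\log^8n$-connected $n$-vertex digraph contains a subdivision of every digraph with $m$ edges and no isolated vertices.
\end{THM}

Our starting point is the use of \emph{hubs} by Kang~\cite{Kang}, which builds on the linkage structures of~\cite{KLOP,P}. One sets aside a small structure, applies Menger's theorem once, and designs the structure so that the uncontrolled permutation of the resulting paths does no harm. Kang's hubs are made of small dominating transitive tournaments, which need not exist in our setting. We show that a hub can instead be made of short paths of the underlying graph, whatever the directions of their edges. Menger's theorem is used to equalise in-degrees and out-degrees, and this turns undirected expansion into directed expansion.

Several other ingredients are borrowed. Completing an undirected connected structure to an Eulerian digraph is familiar from work on the asymmetric travelling salesman problem~\cite{AGMOS}. Routing in expanders by ball growing and a hypergraph matching theorem is used, for example, by Buci\'c and Montgomery~\cite{BM}. Lemma~\ref{lem:region} is a variant of the expander lemmas of Koml\'os and Szemer\'edi~\cite{KS} and of Shapira and Sudakov~\cite{SS}.

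\medskip
{\bf Organization of the paper.} Section~\ref{sec:prelim} contains the notation, the quoted results and two lemmas on expanders. Section~\ref{sec:idea} outlines the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:objects} constructs the objects that it needs. The main results are proved in Section~\ref{sec:proof}. Section~\ref{sec:conclude} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notions and quoted results}
We write $[k]:=\{1,\dots,k\}$. Digraphs are finite and have no loops or multiple edges, but may contain directed $2$-cycles. Directed multigraphs may have both loops and multiple edges. The sets of out-neighbours and in-neighbours of $v$ are $N^+(v)$ and $N^-(v)$. A \emph{path} in a digraph is always directed, and a \emph{weak path} in $D$ is a path of $UG(D)$. A single vertex counts as a path. Paths are called \emph{disjoint} if they have no vertex in common.

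A digraph $D$ is \emph{strongly $K$-connected} if it has more than $K$ vertices and $D-X$ is strongly connected whenever $|X|<K$. All in-degrees and out-degrees of such a digraph are at least $K$. A digraph $D$ is \emph{semicomplete multipartite} if $UG(D)$ is complete multipartite, and \emph{split} if $V(D)$ can be partitioned into a clique and an independent set of $UG(D)$. A directed multigraph is \emph{balanced} if at each vertex the in-degree equals the out-degree. In a balanced directed multigraph, every vertex set is left by as many edges as enter it.

For $0<\gamma\le1$, a graph or directed multigraph on $p$ vertices is a \emph{$\gamma$-expander} if, for every vertex set $S$, at least $\gamma\min(|S|,p-|S|)$ edges have exactly one end in $S$. Directions play no role in this definition.

We quote three results. The first is a form of Menger's theorem.

\begin{PROP}\label{prop:menger}
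If $A$ and $B$ are disjoint sets of $q$ vertices in a strongly $q$-connected digraph, then there are $q$ disjoint paths from $A$ to $B$.
\end{PROP}

The second follows from Bollob\'as~\cite{B} for large $m$. For the finitely many remaining $m$, any connected cubic graph will do.

\begin{PROP}\label{prop:cubic}
There is a constant $0<\eta\le1$ such that for every even $m\ge4$ there is a cubic $\eta$-expander on $m$ vertices.
\end{PROP}

\begin{THM}[Haxell~\cite{H}]\label{thm:haxell}
Let $\mathcal H_1,\dots,\mathcal H_k$ be finite families of sets of size at most $r$. Suppose that for every nonempty $I\subseteq[k]$ and every set $X$ with $|X|\le(2r-1)(|I|-1)$, some member of $\bigcup_{i\in I}\mathcal H_i$ is disjoint from $X$. Then there are pairwise disjoint sets $e_1\in\mathcal H_1,\dots,e_k\in\mathcal H_k$.
\end{THM}

\subsection{Two lemmas on expanders}
The first lemma says that, after a few vertices are deleted from a balanced expander, almost all pairs are still joined by short directed paths.

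\begin{LEM}\label{lem:short}
Let $F$ be a balanced directed multigraph on $p\ge2$ vertices with all out-degrees at most $4$. Suppose that $F$ is a $\gamma$-expander, and let $X\subseteq V(F)$ with $|X|\le\gamma p/64$. Then there is a set $Y\supseteq X$ with $|Y|\le33|X|/\gamma$ such that, for all $u,v\in V(F)\setminus Y$, there is a path from $u$ to $v$ in $F-X$ with at most $69\gamma^{-1}\lceil\log p\rceil$ vertices.
\end{LEM}

\begin{proof}
Let $s:=\lceil16/\gamma\rceil$ and $L:=\lceil\log p\rceil$. For a nonempty set $S\subseteq V(F)\setminus X$, let $B_j(S)$ be the set of vertices that can be reached from $S$ by a path of $F-X$ with at most $j$ edges.

Since $F$ is balanced, at least $\gamma|B|/2$ edges leave any set $B$ with $|B|\le p/2$. These edges have at least $\gamma|B|/8$ distinct heads. Therefore, if $16|X|/\gamma\le|B_j(S)|\le p/2$, then
\[
|B_{j+1}(S)|\ge(1+\gamma/8)|B_j(S)|-|X|\ge(1+\gamma/16)|B_j(S)|.
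\]
As $(1+\gamma/16)^s\ge2$, we obtain the following.
\begin{equation}\label{eq:double}
\text{If }|B_j(S)|\ge16|X|/\gamma,\text{ then }|B_{j+s}(S)|>p/2\text{ or }|B_{j+s}(S)|\ge2|B_j(S)|.
\end{equation}

Let $Y^+$ be the set of vertices $v\notin X$ with $|B_{2sL}(\{v\})|\le p/2$. We claim that $|Y^+|\le16|X|/\gamma$. Suppose not. Then $L$ applications of \eqref{eq:double} give $|B_{sL}(Y^+)|>p/2$.

Consider any set $S$ with $|S|\ge2$ and $|B_j(S)|>p/2$, and split it into two parts of size at most $\lceil|S|/2\rceil$. One of the parts, say $S'$, satisfies $|B_j(S')|>p/4\ge16|X|/\gamma$. By \eqref{eq:double}, $|B_{j+s}(S')|>p/2$. Starting from $Y^+$ and splitting at most $L$ times, we reach a single vertex $v\in Y^+$ with $|B_{2sL}(\{v\})|>p/2$. This contradiction proves the claim.

Define $Y^-$ in the same way with all edges reversed, and let $Y:=X\cup Y^+\cup Y^-$. Then $|Y|\le33|X|/\gamma$. Let $u,v\notin Y$. In $F-X$, more than half of the $p$ vertices can be reached from $u$ in at most $2sL$ steps, and more than half can reach $v$ in at most $2sL$ steps. So there is a path from $u$ to $v$ in $F-X$ with at most $4sL+1\le69L/\gamma$ vertices.
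\end{proof}

The second lemma is needed only for Theorem~\ref{thm:subdiv}. For a set $U$ of vertices in a graph, let $\operatorname{int}(U)$ be the set of vertices of $U$ that have no neighbour outside $U$.

\begin{LEM}\label{lem:region}
Let $G$ be a graph on $n\ge2$ vertices, and let $\varepsilon:=1/(10\log n)$. There is a nonempty set $U\subseteq V(G)$ satisfying the following.
\begin{itemize}
\item[(1)] $|\operatorname{int}(U)|\ge|U|/2$.
\item[(2)] Every $S\subseteq U$ with $|S|\le|U|/2$ has at least $\varepsilon|S|$ neighbours in $U\setminus S$.
\end{itemize}
\end{LEM}

\begin{proof}
Let $\rho(x):=\frac12+\frac{\log x}{2\log n}$. Choose a smallest nonempty set $U$ with $|\operatorname{int}(U)|\ge\rho(|U|)|U|$. Such a set exists because $V(G)$ satisfies the inequality. Part (1) is immediate.

Let $u:=|U|$ and suppose that $S$ violates (2). Let $T$ be the set of neighbours of $S$ in $U\setminus S$, so that $|T|<\varepsilon|S|$. Both $U_1:=S\cup T$ and $U_2:=U\setminus S$ are nonempty proper subsets of $U$, and $|U_1|\le3u/4$. Moreover,
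\[
\operatorname{int}(U)\subseteq\operatorname{int}(U_1)\cup\operatorname{int}(U_2)\cup T.
\]
Since $\log(4/3)>0.4$, we have $\rho(|U_1|)\le\rho(u)-2\varepsilon$. The minimality of $U$ and the bound $\rho(u)\le1$ now give
\begin{align*}
|\operatorname{int}(U)|&<(\rho(u)-2\varepsilon)(|S|+|T|)+\rho(u)(u-|S|)+|T|\\
&\le\rho(u)u-2\varepsilon|S|+2|T|<\rho(u)u,
\end{align*}
contrary to the choice of $U$.
\end{proof}

\section{Brief idea of the proof of Theorem~\ref{thm:main}}\label{sec:idea}

This section is only an outline. Let $Q$ be a small subdigraph of $D$ whose underlying graph is connected. The edges of $Q$ may point in unhelpful directions, and $Q$ may even contain no path with two edges.

Apply Menger's theorem with one source for the head of each edge of $Q$ and one sink for the tail of each edge of $Q$. The resulting paths may be very long, and we do not know which head is joined to which tail. Replace each of them by a single new edge. Whatever the pairing is, the resulting directed multigraph $F$ is balanced, and a balanced directed multigraph with connected underlying graph is strongly connected. So the pairing is irrelevant, just as it is for the hubs in~\cite{Kang}. The cost in connectivity depends on the size of $Q$ and not on the lengths of the paths.

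To link $k$ pairs we need a robust version of this observation. We take for $Q$ a subdivided cubic expander, together with pendant weak paths leading to many out-neighbours of each $x_i$ and many in-neighbours of each $y_i$. The assumption on the diameter allows us to build $Q$ greedily from few vertices. Then $F$ is a balanced expander. Lemma~\ref{lem:short} shows that short paths in $F$ are hard to block, and Theorem~\ref{thm:haxell} selects disjoint ones for all pairs at once.

\section{Basic objects in the construction}\label{sec:objects}

\subsection{Close sets}
We work with a local form of the assumption of Theorem~\ref{thm:main}, which will also serve for Theorem~\ref{thm:subdiv}.

\begin{DEFN}\label{def:close}
A set $W\subseteq V(D)$ is \emph{$(K,\ell)$-close} if $|W|\ge K$ and the following holds. For all $u,v\in W$, all $M_u\in\{N^+(u),N^-(u)\}$ and $M_v\in\{N^+(v),N^-(v)\}$, and every set $X$ of at most $K$ vertices, $D-X$ contains a weak path with at most $\ell$ vertices that has one end in $M_u$ and the other in $M_v$.
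\end{DEFN}

\subsection{Frames}
A frame is the small structure that is set aside before Menger's theorem is applied.

\begin{DEFN}\label{def:frame}
An \emph{$(N,\gamma)$-frame} is a digraph $Q$ together with sets $A_1,B_1,\dots,A_k,B_k\subseteq V(Q)$ satisfying the following.
\begin{itemize}
\item[(F1)] The $2k$ sets are pairwise disjoint and each has size $N$.
\item[(F2)] Every vertex of $Q$ is incident with at most four edges.
\item[(F3)] $Q$ is a $\gamma$-expander.
\end{itemize}
\end{DEFN}

\begin{LEM}\label{lem:frame}
Let $k,\ell\ge1$, $N\ge2$ and $K\ge9kN\ell$ be integers, and let $W$ be a $(K,\ell)$-close set in a digraph $D$. Let $x_1,y_1,\dots,x_k,y_k\in W$, not necessarily distinct, and let $Z$ be the set of these vertices. Then $D-Z$ contains an $(N,\eta/(25\ell))$-frame with at most $8kN\ell$ vertices such that $A_i\subseteq N^+(x_i)$ and $B_i\subseteq N^-(y_i)$ for all $i\in[k]$.
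\end{LEM}

\begin{proof}
Let $m:=2kN$, and let $\Gamma$ be a cubic $\eta$-expander on $m$ vertices. Partition $V(\Gamma)$ into sets $I_1,J_1,\dots,I_k,J_k$ of size $N$. Choose distinct vertices $w_g\in W\setminus Z$ for $g\in V(\Gamma)$. Then choose the following weak paths one at a time. Each is to have at most $\ell$ vertices and to avoid $Z$ and all previously chosen vertices.
\begin{itemize}
\item For each edge $gh$ of $\Gamma$, a weak path $R_{gh}$ from $N^+(w_g)$ to $N^+(w_h)$.
\item For each $g\in I_i$, a weak path $R_g$ from $N^+(w_g)$ to $N^+(x_i)$.
\item For each $g\in J_i$, a weak path $R_g$ from $N^+(w_g)$ to $N^-(y_i)$.
\end{itemize}
In total at most $m+\frac52m\ell\le8kN\ell$ vertices are chosen. So at each step at most $2k+8kN\ell\le K$ vertices have to be avoided, and Definition~\ref{def:close} supplies the next path.

Let $Q$ consist of the chosen vertices, one edge of $D$ for each edge of the weak paths, and the four edges from each $w_g$ to the corresponding ends of its four weak paths. Let $A_i$ be the set of last vertices of the paths $R_g$ with $g\in I_i$, and define $B_i$ in the same way from $J_i$. Then (F1) and (F2) hold.

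For (F3), assign each edge of $\Gamma$ to one of its two ends. Let $V_g$ consist of $w_g$, the vertices of $R_g$, and the vertices of the paths $R_{gh}$ for the edges $gh$ assigned to $g$. The sets $V_g$ partition $V(Q)$. Each is connected in $UG(Q)$ and has at most $5\ell$ vertices. For every edge $gh$ of $\Gamma$, some edge of $Q$ runs between $V_g$ and $V_h$.

Let $S\subseteq V(Q)$, and let $b$ be the number of edges of $Q$ with exactly one end in $S$. Define
\[
G_1:=\{g:V_g\subseteq S\},\qquad G_2:=\{g:V_g\cap S=\emptyset\},\qquad G_3:=V(\Gamma)\setminus(G_1\cup G_2).
\]
Each $V_g$ with $g\in G_3$ spans one of the $b$ edges, so $|G_3|\le b$. At most $b$ edges of $\Gamma$ run between $G_1$ and $G_2$, and at most $3b$ meet $G_3$. Hence each of $G_1$ and $G_2$ is left by at most $4b$ edges of $\Gamma$. One of these two sets has at most $m/2$ elements, and therefore at most $4b/\eta$ elements. It follows that
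\[
\min(|S|,|V(Q)|-|S|)\le5\ell\,(4b/\eta+b)\le25\ell b/\eta,
\]
which proves (F3).
\end{proof}

\subsection{Completions}
The next lemma is the only place in the proof of Theorem~\ref{thm:main} where Menger's theorem is used.

\begin{DEFN}\label{def:completion}
A \emph{completion} of a digraph $Q$ is a directed multigraph $F$ on $V(Q)$ that contains $Q$ and satisfies $d_F^+(v)=d_F^-(v)=d_Q^+(v)+d_Q^-(v)$ for every vertex $v$.
\end{DEFN}

\begin{LEM}\label{lem:completion}
Let $D$ be a strongly $K$-connected digraph, let $Z\subseteq V(D)$, and let $Q$ be a subdigraph of $D-Z$ with $q\ge1$ edges. If $K\ge|Z|+|V(Q)|+3q$, then $Q$ has a completion $F$ with the following property. For any disjoint paths in $F$, there are disjoint paths in $D-Z$ with the same first and last vertices.
\end{LEM}

\begin{proof}
For each edge $e$ of $Q$, choose an out-neighbour $e^+$ of its head and an in-neighbour $e^-$ of its tail in $D$. All in-degrees and out-degrees are at least $K$, so these $2q$ vertices can be taken distinct and outside $Z\cup V(Q)$.

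The digraph $D-(Z\cup V(Q))$ is strongly $q$-connected. By Proposition~\ref{prop:menger}, there is a permutation $\sigma$ of $E(Q)$ such that this digraph contains disjoint paths $L_e$ from $e^+$ to $\sigma(e)^-$ for $e\in E(Q)$. Form $F$ from $Q$ by adding, for each $e\in E(Q)$, a new edge from the head of $e$ to the tail of $\sigma(e)$. A vertex $v$ is the tail of exactly $d_Q^-(v)$ new edges and the head of exactly $d_Q^+(v)$ new edges. Thus $F$ is a completion of $Q$.

Given disjoint paths in $F$, replace each new edge that they use by the route through the corresponding path $L_e$. The paths $L_e$ are disjoint from each other and from $Z\cup V(Q)$, so we obtain disjoint paths in $D-Z$.
\end{proof}

\subsection{Hubs}
We now show that every completion of a frame works as a hub, regardless of the permutation $\sigma$ above.

\begin{LEM}\label{lem:hub}
Let $Q$ be an $(N,\gamma)$-frame with $p$ vertices, where $N\ge5000\gamma^{-2}\lceil\log p\rceil$. Then every completion $F$ of $Q$ contains disjoint paths $P_1,\dots,P_k$ such that $P_i$ goes from $A_i$ to $B_i$.
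\end{LEM}

\begin{proof}
The multigraph $F$ is balanced. Its out-degrees are at most $4$ by (F2), and it is a $\gamma$-expander by (F3). Let $r:=\lfloor69\gamma^{-1}\lceil\log p\rceil\rfloor$, so that $N\ge66r/\gamma$. Let $\mathcal H_i$ be the family of vertex sets of paths in $F$ from $A_i$ to $B_i$ with at most $r$ vertices. We verify the condition of Theorem~\ref{thm:haxell}.

Let $I\subseteq[k]$ be nonempty, and let $X\subseteq V(F)$ with $|X|<2r|I|$. Since $p\ge2kN$ by (F1), we have $|X|<2rk\le\gamma p/66$. Lemma~\ref{lem:short} therefore applies, and gives a set $Y$ with
\[
|Y|\le33|X|/\gamma<66r|I|/\gamma\le N|I|.
\]
By (F1), there is $i\in I$ such that neither $A_i$ nor $B_i$ is contained in $Y$. Pick $u\in A_i\setminus Y$ and $v\in B_i\setminus Y$. Then $F-X$ contains a path from $u$ to $v$ with at most $r$ vertices, so some member of $\mathcal H_i$ is disjoint from $X$. Theorem~\ref{thm:haxell} now gives the required paths.
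\end{proof}

\section{Proofs of the main results}\label{sec:proof}

Theorems~\ref{thm:main} and~\ref{thm:subdiv} both follow from the next statement, in which the prescribed vertices are allowed to repeat.

\begin{THM}\label{thm:local}
There is a constant $C$ such that the following holds for all integers $k,\ell\ge1$ and $K\ge C\ell^3k\log(2k\ell)$. Let $W$ be a $(K,\ell)$-close set in a strongly $K$-connected digraph $D$. Let $x_1,y_1,\dots,x_k,y_k\in W$ with $x_i\ne y_i$ for each $i\in[k]$. Then $D$ contains paths from $x_i$ to $y_i$, for $i\in[k]$, whose sets of internal vertices are nonempty, pairwise disjoint, and disjoint from $\{x_1,y_1,\dots,x_k,y_k\}$.
\end{THM}

\begin{proof}
Choose a constant $C_1\ge2$ with $C_1\ge4\cdot10^6\,\eta^{-2}(6+\log C_1)$, and let $C:=114C_1$. Define
\[
N:=\lceil C_1\ell^2\log(2k\ell)\rceil,\qquad\gamma:=\frac{\eta}{25\ell},\qquad Z:=\{x_1,y_1,\dots,x_k,y_k\}.
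\]
Then $N\le2C_1\ell^2\log(2k\ell)$, and so $K\ge57kN\ell$.

By Lemma~\ref{lem:frame}, $D-Z$ contains an $(N,\gamma)$-frame $Q$ on $p\le8kN\ell$ vertices with $A_i\subseteq N^+(x_i)$ and $B_i\subseteq N^-(y_i)$. By (F2), $Q$ has at most $2p$ edges. Since
\[
|Z|+p+3|E(Q)|\le2k+56kN\ell\le K,
\]
Lemma~\ref{lem:completion} provides a completion $F$ of $Q$.

We have $N\le4C_1k\ell^3$, and hence $p\le2C_1(2k\ell)^4$. As $\log(2k\ell)\ge1$, this gives $\lceil\log p\rceil\le(6+\log C_1)\log(2k\ell)$. Therefore
\[
5000\gamma^{-2}\lceil\log p\rceil\le4\cdot10^6\,\eta^{-2}\ell^2(6+\log C_1)\log(2k\ell)\le N.
\]
By Lemma~\ref{lem:hub}, $F$ contains disjoint paths from $A_i$ to $B_i$ for $i\in[k]$. By the choice of $F$, so does $D-Z$. Adding $x_i$ at the start and $y_i$ at the end of the $i$th path completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C$ from Theorem~\ref{thm:local}. Every in-neighbourhood and every out-neighbourhood in $D$ has at least $2K$ vertices, so it is not contained in any set $X$ with $|X|\le K$. The assumption on the diameter then shows that $V(D)$ is $(K,\ell)$-close. Apply Theorem~\ref{thm:local} to $2k$ distinct vertices.
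\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
Let $\ell:=t$ in case (1), $\ell:=2\alpha$ in case (2), and $\ell:=\lceil6/\varepsilon\rceil$ in case (3). Let $K:=\lceil C\ell^3k\log(2k\ell)\rceil$. If $C'$ is large enough, then $D$ is strongly $2K$-connected. Let $|X|\le K$. The graph $UG(D)-X$ is connected. By Theorem~\ref{thm:main}, it suffices to show that a shortest path $P$ between any two of its vertices has at most $\ell$ vertices.

The path $P$ is induced. This settles case (1). It also settles case (2), because an induced path on $2\alpha+1$ vertices contains $\alpha+1$ independent vertices.

In case (3), let $n:=|V(D)|$ and let $\delta$ be the minimum degree of $UG(D)$. Since $\delta\ge2K$, the graph $UG(D)-X$ has minimum degree at least $\delta/2\ge\varepsilon n/2$. Taking every third vertex of $P$ gives at least $|V(P)|/3$ vertices whose neighbourhoods in this graph are pairwise disjoint. Hence $|V(P)|\le6/\varepsilon$.
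\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subdiv}]
Let $D$ be a strongly $K_0$-connected $n$-vertex digraph with $K_0\ge C''m\log^8n$, where $C''$ is sufficiently large. Let $\varepsilon$ and $U$ be given by Lemma~\ref{lem:region} for $G:=UG(D)$. Define
\[
W:=\operatorname{int}(U),\qquad K:=\lfloor\varepsilon K_0/4\rfloor,\qquad\ell:=\lfloor43\log^2n\rfloor.
\]
Each vertex of $W$ has at least $K_0$ out-neighbours and at least $K_0$ in-neighbours, all of them in $U$. In particular $|U|\ge K_0$, and $|W|\ge K_0/2\ge\max(K,2m)$.

We claim that $W$ is $(K,\ell)$-close. Let $M_u$, $M_v$ and $X$ be as in Definition~\ref{def:close}. A set $B\subseteq U\setminus X$ with $K_0/2\le|B|\le|U|/2$ has at least $\varepsilon|B|-K\ge\varepsilon|B|/2$ neighbours in $U\setminus(B\cup X)$. Let $j:=\lceil20\log^2n\rceil$, so that $(1+\varepsilon/2)^j\ge n$. Since $|M_u\setminus X|\ge K_0/2$, more than $|U|/2$ vertices are within distance $j$ of $M_u\setminus X$ in $G[U\setminus X]$. The same holds for $M_v\setminus X$. These two sets are therefore joined by a weak path in $D-X$ with at most $2j+1\le\ell$ vertices, which proves the claim.

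Since $m<n$, we have $\ell^3m\log(2m\ell)=O(m\log^7n)$, while $K\ge C''m\log^7n/80$. So $K\ge C\ell^3m\log(2m\ell)$ when $C''$ is large enough.

Let $H$ be a digraph with $m$ edges and no isolated vertices. It has at most $2m$ vertices, so we may identify them with distinct vertices of $W$. Apply Theorem~\ref{thm:local} with $k=m$ to the pairs $(x_i,y_i)$ that form the edges of $H$. The resulting paths form a subdivision of $H$.
\end{proof}

It remains to prove Theorem~\ref{thm:multi}. Here either short paths are plentiful, or there is a large complete bipartite subdigraph with all edges in one direction. The latter can serve as the hub, and no expander is needed.

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Let $D$ be a strongly $90k$-connected semicomplete multipartite digraph, and let $Z=\{x_1,\dots,x_k,y_1,\dots,y_k\}$ be a set of $2k$ vertices, which we call \emph{terminals}.

We first partition $V(D)$ into two \emph{sides} $A$ and $B$, each a union of partite sets and each of size at least $30k$. If some partite set has at least $30k$ vertices, let it be $A$. Then $B$ contains all neighbours of a vertex of $A$, so $|B|\ge90k$. Otherwise, add partite sets to $A$ one by one until $|A|\ge30k$. Then $|A|<60k$ and $|B|>30k$. In both cases every vertex of $A$ is adjacent in $UG(D)$ to every vertex of $B$.

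Call $(S,T)$ an \emph{opposite pair} if $S$ and $T$ are sets of $12k$ vertices outside $Z$, one contained in $A$ and the other in $B$.

\medskip
{\bf Case 1.} \emph{For every opposite pair $(S,T)$ there is an edge from $S$ to $T$.}

We link the pairs one at a time by paths with at most three internal vertices. Suppose that $x_i$ and $y_i$ are to be linked next. Let $X$ consist of $Z$ and the vertices used so far, so that $|X|<5k$. Choose a set $S\subseteq N^+(x_i)\setminus X$ of size $12k$ contained in one side. Then choose a set $T\subseteq N^-(y_i)\setminus(X\cup S)$ of size $12k$ contained in one side.

If $S$ and $T$ lie in different sides, an edge from $S$ to $T$ gives the required path. Otherwise we may assume that $S,T\subseteq A$. By the assumption of this case, fewer than $12k$ vertices of $B\setminus X$ have no in-neighbour in $S$, and fewer than $12k$ have no out-neighbour in $T$. As $|B\setminus X|>25k$, some vertex of $B\setminus X$ has both. This again gives the required path.

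\medskip
{\bf Case 2.} \emph{Some opposite pair has no edge from its first set to its second.}

Exchanging the two sets, we obtain an opposite pair $(S,T)$ such that $st\in E(D)$ for all $s\in S$ and $t\in T$. Call a vertex an \emph{entry} if it has at least $6k$ out-neighbours in one of the sets $S$ and $T$. Call it an \emph{exit} if it has at least $6k$ in-neighbours in one of these sets. The vertices of $S$ are entries and those of $T$ are exits. Every other vertex is adjacent in $UG(D)$ to all of $S$ or to all of $T$, so it is an entry or an exit.

Choose two out-neighbours of each $x_i$ and two in-neighbours of each $y_i$, all distinct and outside $Z\cup S\cup T$. Call $x_i$ \emph{easy} if one of its chosen neighbours is an entry, and call $y_i$ \emph{easy} if one of its chosen neighbours is an exit. For each easy terminal fix one such neighbour, and let $R$ be the set of these at most $2k$ vertices.

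Let $X_0$ be the set of chosen neighbours of the terminals $x_i$ that are not easy. Let $Y_0$ be the corresponding set for the terminals $y_i$. Each has at most $2k$ elements. Extend $X_0$ by vertices of $T$ to a set $X_1$ of size $12k$, and extend $Y_0$ by vertices of $S$ to a set $Y_1$ of size $12k$. These two sets are disjoint, $X_1$ consists of exits, and $Y_1$ consists of entries. By Proposition~\ref{prop:menger}, $D-(Z\cup R)$ contains a family $\mathcal L$ of $12k$ disjoint paths from $X_1$ to $Y_1$. Call a path of $\mathcal L$ \emph{inner} if it starts in $T$ and ends in $S$. At least $8k$ of the paths are inner.

A terminal $x_i$ that is not easy is associated with the two paths of $\mathcal L$ that start at its chosen neighbours. A terminal $y_i$ that is not easy is associated with the two paths that end at its chosen neighbours. None of these paths is inner, and each is associated with at most two terminals. By Hall's theorem, we can give each terminal that is not easy one of its two paths so that no path is given twice.

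Using these paths, and the vertices of $R$ for the easy terminals, we obtain for each $i\in[k]$ a path from $x_i$ to an entry $u_i$ and a path from an exit $v_i$ to $y_i$. These $2k$ paths are disjoint from each other and from all inner paths.

All but at most $4k$ vertices of $S$ are last vertices of inner paths, and all but at most $4k$ vertices of $T$ are first vertices of inner paths. Hence each $u_i$ has out-neighbours on at least $2k$ different inner paths, and each $v_i$ has in-neighbours on at least $2k$ different inner paths. We can therefore choose $2k$ distinct inner paths $L_1,L_1',\dots,L_k,L_k'$ greedily, so that $L_i$ contains an out-neighbour of $u_i$ and $L_i'$ contains an in-neighbour of $v_i$.

From $u_i$, step onto $L_i$ and follow it to its last vertex, which lies in $S$. Step to the first vertex of $L_i'$, which lies in $T$. Follow $L_i'$ to an in-neighbour of $v_i$, and step to $v_i$. Together with the paths of the previous paragraph, this gives disjoint paths from $x_i$ to $y_i$ for all $i\in[k]$.
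\end{proof}

\section{Concluding Remarks}\label{sec:conclude}

\subsection{Improving the upper bound}
The factor $\log(2k\ell)$ in Theorem~\ref{thm:main} comes from the diameter of an expander of bounded degree. A graph without long induced paths has many more edges than our frame uses, and Theorem~\ref{thm:multi} suggests that they can be exploited.

\begin{CONJ}
For every $t$ there is a constant $c_t$ such that every strongly $c_tk$-connected digraph whose underlying graph has no induced $t$-vertex path is $k$-linked.
\end{CONJ}

Locally semicomplete digraphs may have long induced paths, so the result of Bang-Jensen~\cite{BJ} on this class is not contained in Corollary~\ref{cor:classes}. Their underlying graphs have no induced $K_{1,3}$. It would be interesting to know whether the path in Corollary~\ref{cor:classes}(1) can be replaced by an arbitrary tree, with a suitable bound on the connectivity.

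\subsection{General digraphs}
The proof of Theorem~\ref{thm:subdiv} shows that every digraph of sufficiently large polylogarithmic strong connectivity contains a large set of vertices within which any few pairs can be linked. We do not know whether this set can be taken to be the whole vertex set.

\begin{QUE}
Is there a constant $c$ such that every strongly $ck\log^cn$-connected $n$-vertex digraph is $k$-linked?
\end{QUE}

By Theorem~\ref{thm:old}, some dependence on $n$ is necessary here. Whether it is necessary in Theorem~\ref{thm:subdiv} is the question of~\cite{ACHLMT}, which we leave open.

\end{document}
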